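\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\CO{{\mathcal{O}}}
\def\OG{{\mathcal{O}G}}
\def\Z{{\mathbb Z}}
\def\Aut{\mathrm{Aut}}
\def\CF{\mathrm{CF}}
\def\GL{\mathrm{GL}}
\def\IBr{\mathrm{IBr}}
\def\Irr{\mathrm{Irr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[A parity proof for $2$-blocks of defect three]
{A parity proof of the conjectures of Alperin and Brou\'e for
$2$-blocks with elementary abelian defect groups of order $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kessar, Koshitani and Linckelmann used the classification of finite
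simple groups to show that a $2$-block with an elementary abelian
defect group of order $8$ has eight ordinary irreducible characters
and is isotypic to its Brauer correspondent. We give a short proof
without the classification. It rests on the fact that the diagonal
Cartan invariants of such a block are even.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complete discrete valuation ring $\CO$ whose residue field $k$ is
algebraically closed of characteristic $2$, and whose field of
fractions $K$ has characteristic $0$ and splits all finite groups that
occur below. Blocks are primitive central idempotents. For a finite
group $G$, reduction identifies the blocks of $\OG$ with those of $kG$,
so we work over $\CO$. We write $\Irr(G,b)$ and $\IBr(G,b)$ for the sets
of irreducible ordinary and Brauer characters of a block $b$, and put
$\ell(b)=|\IBr(G,b)|$. Suppose that $b$ has an abelian defect group $P$,
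and let $c$ be its Brauer correspondent in $N_G(P)$. Alperin's weight
conjecture \cite{Alperin} then amounts to $\ell(b)=\ell(c)$. Brou\'e
\cite{Broue} conjectured more precisely that $b$ and $c$ are isotypic.
Our purpose is to give an elementary proof of the following result.

\begin{Theorem}[{Kessar, Koshitani, Linckelmann \cite[1.1]{KKL}}]
\label{main}
Let $b$ be a $2$-block of a finite group $G$ whose defect group $P$ is
elementary abelian of order $8$, and let $c$ be its Brauer correspondent
in $N_G(P)$. Then $|\Irr(G,b)|=|\Irr(N_G(P),c)|=8$, and the blocks $b$
and $c$ are isotypic. In particular, $b$ satisfies Alperin's weight
conjecture.
\end{Theorem}

Landrock \cite{Landrock} showed that $b$ has eight characters with two
possible exceptions: five characters and inertial quotient of order $7$,
or seven characters and inertial quotient of order $21$. The proof in
\cite{KKL} excludes these by reducing to quasi-simple groups and going
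through the classification. It then obtains the isotypy from a stable
equivalence of Rouquier \cite{Rouquier}. The number of characters can
also be deduced from the work of Kessar and Malle \cite{KeMa} on the
height zero conjecture, or from Eaton's list of Morita equivalence
classes \cite{Eaton}; both depend on the classification. A recent
preprint \cite{OpenAI} gives a classification-free proof of the
numerical weight conjecture for all blocks, by means of covers of curves
in mixed characteristic. That would also yield the number of characters,
leaving the isotypy to be constructed.

We use none of these results. Apart from textbook block theory, we need
only the $*$-construction of Brou\'e and Puig and Brou\'e's criterion
for an isometry to be perfect. The case analysis of simple groups is
replaced by the following statement, whose proof takes two paragraphs.

\begin{Theorem} \label{even}
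If the defect groups of a $2$-block are non-trivial and elementary
abelian, then all diagonal entries of its Cartan matrix are even.
\end{Theorem}

It follows that some generalised character of $b$ vanishes on the
$2$-regular elements and contains every irreducible character of $b$
with odd multiplicity. Suppose for instance that the inertial quotient
has order $7$. Then the generalised characters of $b$ vanishing on the
$2$-regular elements are the multiples of a single one, of norm $8$. A
sum of odd squares equal to $8$ has eight terms, so $b$ has eight
characters. Landrock's exception corresponds to $8=4+1+1+1+1$.

No novelty is claimed for Theorem \ref{even}. The link between odd
diagonal Cartan invariants and the squaring map is due to H\'ethelyi,
Horv\'ath, K\"ulshammer and Murray \cite{HHKM}; their sequel with Breuer
\cite{BHHKM} applies it to group algebras, including blocks with abelian
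defect groups. Otokita \cite{Otokita} proved the conclusion of Theorem
\ref{even} when $|\Irr(G,b)|-\ell(b)=1$, using that the defect groups
then have exponent $2$. What appears to be new is the observation that
this parity eliminates both of Landrock's exceptions, and so proves
Theorem \ref{main}.

After recalling background material in \S\ref{background}, we prove
Theorem \ref{even} in \S\ref{cartan}. In \S\ref{extension} we use it to
extend partial isometries. The cases there run parallel to those in
\cite[\S 5]{KKL}, with parity in place of the hypothesis on the number
of characters made in that section. In \S\ref{isometries} we build the
isotypy by descending induction on the subgroups of $P$. This is the
method of Usami \cite{Usami} and Puig and Usami \cite[\S 3]{PuUs}; we
prove all that we need of it. The proof of Theorem \ref{main} is
completed in \S\ref{proofsection}.

\section{Background material} \label{background}

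General references are \cite{Linckelmann} and \cite{Navarro}. Let $b$ be
a block of $\OG$. Denote by $\CF(G,b)$ the $K$-span of $\Irr(G,b)$, with
the usual bilinear scalar product. Class functions are extended linearly
to $KG$. The \emph{norm} of $\chi$ is $\gen{\chi,\chi}$, and isometries
are understood to be bijective. We extend Brauer characters by zero, so
that $\IBr(G,b)$ is a basis of the subspace $\CF_{2'}(G,b)$ of functions
vanishing outside the $2$-regular elements. The decomposition map
$d^1:\CF(G,b)\to\CF_{2'}(G,b)$ replaces all values at $2$-singular
elements by zero. Its kernel on $\Z\Irr(G,b)$ is denoted by $L^0(G,b)$;
thus its kernel on $\CF(G,b)$ is the span $KL^0(G,b)$. If $G$ has only
one block, we omit $b$ from the notation.

\begin{Proposition}[{see \cite[Chapters 2, 3, 5, 9]{Navarro}}]
\label{classical}
Let $b$ be a block of $\OG$ with defect group $P$.

\smallskip\noindent (i)
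The map $d^1$ sends $\Z\Irr(G,b)$ onto $\Z\IBr(G,b)$.

\smallskip\noindent (ii)
The scalar products of the elements of $\IBr(G,b)$ form the inverse of
the Cartan matrix, and lie in $\Z[\frac12]$.

\smallskip\noindent (iii)
An element of $\CF_{2'}(G,b)$ takes values in $\CO$ if and only if it is
an $\CO$-linear combination of $\IBr(G,b)$.

\smallskip\noindent (iv)
The characters of $b$ vanish on every $2$-element which has no conjugate
in $P$.

\smallskip\noindent (v)
If $Z\leq P$ is central in $G$, the image of $b$ in $\CO[G/Z]$ is a
block with defect group $P/Z$. Its irreducible characters are those of
$b$ with $Z$ in their kernel, and its irreducible Brauer characters are
those of $b$.
\end{Proposition}

For the rest of this section, $P$ is elementary abelian. Choose a
maximal $(G,b)$-Brauer pair $(P,e_P)$. The inertial quotient
$E=N_G(P,e_P)/C_G(P)$ is a subgroup of odd order of $\Aut(P)$. For
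$Q\leq P$ put
$$G_Q=C_G(Q),\qquad E_Q=C_E(Q),$$
and let $e_Q$ be the block of $\CO G_Q$ with $(Q,e_Q)\leq(P,e_P)$.
Conjugation gives maps $\CF(G_Q,e_Q)\to\CF(G_{x(Q)},e_{x(Q)})$ for
$x\in E$, written $\chi\mapsto{}^x\chi$. Since $P$ is abelian, the
following holds by \cite{AlBr}. The fusion system of $b$ is that of
$P\rtimes E$. The block $e_Q$ has $(P,e_P)$ as a maximal Brauer pair,
with inertial quotient $E_Q$. The conjugacy classes of
$(G_Q,e_Q)$-Brauer elements are represented by the pairs
$(u,e_{Q\gen u})$, where $u$ runs over representatives of the
$E_Q$-orbits on $P$.

Let $\chi\in\CF(G_Q,e_Q)$ and $u\in P$. For $Q\gen u\leq S\leq P$ define
$\chi_{u,S}\in\CF_{2'}(G_S,e_S)$ by
$$\chi_{u,S}(s)=\chi(use_S)\qquad(s\in G_S\text{ $2$-regular}).$$
The generalised decomposition map is $d^u\chi=\chi_{u,Q\gen u}$. For
$Q\leq R\leq P$ we write $\chi_R$ for the component in $e_R$ of the
restriction of $\chi$ to $G_R$. We use Brauer's second main theorem in
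the following form.

\begin{Proposition} \label{second}
Let $Q\leq P$ and $\chi,\psi\in\CF(G_Q,e_Q)$.

\smallskip\noindent (i)
The map $\chi\mapsto(d^u\chi)_{u\in P}$ is a linear bijection from
$\CF(G_Q,e_Q)$ onto the space of families $(\varphi_u)_{u\in P}$ with
$\varphi_u\in\CF_{2'}(G_{Q\gen u},e_{Q\gen u})$ and
${}^x\varphi_u=\varphi_{x(u)}$ for $x\in E_Q$. The function $\chi$ takes
values in $\CO$ if and only if all $d^u\chi$ do.

\smallskip\noindent (ii)
We have $\gen{\chi,\psi}=\sum_u\gen{d^u\chi,d^u\psi}$, summed over
representatives of the $E_Q$-orbits on $P$. Equivalently,
\begin{equation} \label{product}
|E_Q|\,\gen{\chi,\psi}=\sum_{u\in P}|E_{Q\gen u}|\,\gen{d^u\chi,d^u\psi}.
\end{equation}

\smallskip\noindent (iii)
If $\chi$ is a generalised character, then
$d^u\chi\in\Z\IBr(G_{Q\gen u},e_{Q\gen u})$ for all $u\in P$.

\smallskip\noindent (iv)
For $Q\leq R\leq P$ and $u\in P$ we have $d^u\chi_R=\chi_{u,R\gen u}$.
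\end{Proposition}

Statements (i) and (ii) are the usual decomposition of class functions
along Brauer elements; in (ii) we use $u=u^{-1}$. Statement (iii) holds
because $u$ acts as $\pm1$ in every irreducible representation of
$G_{Q\gen u}$. For (iv), apply the second main theorem in $G_R$: the
block components of the restriction of $\chi$ other than $\chi_R$ vanish
at $use_{R\gen u}$ for all $2$-regular $s\in G_{R\gen u}$.

\begin{Proposition}[{Brou\'e, Puig \cite{BrPu}}] \label{star}
Let $\lambda$ be an $E_Q$-invariant linear character of $P$, and let
$\chi\in\Z\Irr(G_Q,e_Q)$. The element $\lambda*\chi$ of $\CF(G_Q,e_Q)$
defined by $d^u(\lambda*\chi)=\lambda(u)d^u\chi$ for $u\in P$ is a
generalised character.
\end{Proposition}

By (\ref{product}), $\lambda*\chi$ has the same norm as $\chi$. We
extend isometries between groups of generalised characters $K$-linearly.
The next statement may serve as the definition of a perfect isometry.

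\begin{Proposition}[{Brou\'e \cite[4.1]{Broue}}] \label{perfect}
An isometry $I:\Z\Irr(H,c)\to\Z\Irr(G,b)$ between two blocks is perfect
if and only if both $I$ and $I^{-1}$ send $\CO$-valued functions to
$\CO$-valued functions, and $I(\CF_{2'}(H,c))=\CF_{2'}(G,b)$.
\end{Proposition}

Let $c$ be a block of a finite group $H$ with the same defect group $P$
and the same inertial quotient $E\leq\Aut(P)$ as $b$, and with Brauer
pairs $(Q,f_Q)$. An \emph{isotypy} from $c$ to $b$ is a family of
perfect isometries
$$I_Q:\Z\Irr(H_Q,f_Q)\longrightarrow\Z\Irr(G_Q,e_Q)\qquad(Q\leq P)$$
such that, for all $Q\leq P$ and $\eta\in\CF(H_Q,f_Q)$,
\begin{align}
{}^x(I_Q\eta)&=I_{x(Q)}({}^x\eta) &&(x\in E), \label{equivariant}\\
d^uI_Q\eta&=I_{Q\gen u}d^u\eta &&(u\in P). \label{compatible}
\end{align}
This is the strong form of the notion. It implies the original one in
\cite[\S 4]{Broue}, which involves only the cyclic subgroups of $P$.
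Inverses and composites of isotypies are isotypies.

\section{Cartan invariants modulo $2$} \label{cartan}

\begin{proof}[Proof of Theorem \ref{even}]
Let $b$ be such a block of $\OG$; we also write $b$ for its image in
$kG$. Let $\tau:kG\to k$ be the linear form taking the coefficient of
$1$. It vanishes on all $xy-yx$. Let $x=\sum_g x_gg\in kGb$ and
$n\geq1$. Modulo the span of the commutators $yz-zy$ we have
$x^{2^n}\equiv\sum_g x_g^{2^n}g^{2^n}$, and hence
$$\tau(x^{2^n})=\Bigl(\sum_{g^{2^n}=1}x_g\Bigr)^{2^n}.$$
Let $C$ be a conjugacy class of $2$-elements of order at least $4$, and
let $z$ be the sum of the inverses of its elements. The defect groups
have exponent $2$, so by Proposition \ref{classical}(iv) the central
element $bz$ of $\OG$ acts as zero in every irreducible representation
of $KG$. Thus $bz=0$, and $\sum_{g\in C}x_g=\tau(xz)=\tau(xbz)=0$. Only
the elements $g$ with $g^2=1$ therefore contribute to the sum displayed
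above, so that $\tau(x^{2^n})=\tau(x^2)^{2^{n-1}}$. In particular,
\begin{equation} \label{square}
\tau(x^2)=0\quad\text{for every nilpotent }x\in kGb.
\end{equation}

A diagonal Cartan invariant of $b$ is the dimension of a local algebra
$A=ikGi$, where $i$ is a primitive idempotent of $kGb$. The symmetric
bilinear form $(x,y)\mapsto\tau(xy)$ is non-degenerate on $A$. The
Jacobson radical $J$ of $A$ has codimension $1$. It is non-zero:
otherwise $kGi$, whose top and socle are isomorphic, would be simple,
and $b$ would have defect zero. The orthogonal space $J^\perp$ in $A$ is
an ideal of dimension $1$, hence is proper and lies in $J$. By
(\ref{square}) the form is alternating on $J$, so it induces a
non-degenerate alternating form on $J/J^\perp$. Therefore
$\dim A-2=\dim(J/J^\perp)$ is even.
\end{proof}

\begin{Corollary} \label{odd}
Let $b$ be a block of $\OG$ with a non-trivial elementary abelian defect
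group. Then $L^0(G,b)$ has an element in which every $\chi\in\Irr(G,b)$
occurs with odd multiplicity.
\end{Corollary}

\begin{proof}
Let $w$ be the sum of all $\chi\in\Irr(G,b)$. In terms of decomposition
numbers and Cartan invariants, the coefficient of $\varphi\in\IBr(G,b)$
in $d^1w$ is
$$\sum_\chi d_{\chi\varphi}\equiv\sum_\chi d_{\chi\varphi}^2
=c_{\varphi\varphi}\equiv0\pmod 2.$$
By Proposition \ref{classical}(i) there is $\psi\in\Z\Irr(G,b)$ with
$d^1w=2d^1\psi$. The element $w-2\psi$ is as required.
\end{proof}

\section{Extending partial isometries} \label{extension}

Let $V$ be an elementary abelian group of order $2$, $4$ or $8$, and let
$F\leq\Aut(V)$ have odd order. The group $V\rtimes F$ has a single
block, because $V$ is a self-centralising normal $2$-subgroup. Since
$|\GL_3(2)|=168$ and $\GL_3(2)$ has no element of order $21$, the group
$F$ is trivial, cyclic of order $3$ or $7$, or a Frobenius group of
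order $21$.

\begin{Proposition} \label{extend}
Let $b$ be a block of $\OG$ with a non-trivial elementary abelian defect
group. Every isometry $L^0(V\rtimes F)\to L^0(G,b)$ extends to an
isometry $\Z\Irr(V\rtimes F)\to\Z\Irr(G,b)$. Moreover,
$|\Irr(V\rtimes F)|=|V|$.
\end{Proposition}

\begin{proof}
Every $2$-regular element of $V\rtimes F$ has a conjugate in $F$. Hence
$L^0(V\rtimes F)$ is the kernel of restriction to $F$. It has a basis
consisting of the differences $\chi-\chi'$, where $\chi$ runs over the
irreducible characters not having $V$ in their kernel, and $\chi'$ is
the inflation to $V\rtimes F$ of $\chi|_F$.

The image of any basis of $L^0(V\rtimes F)$ is a basis $y_1,\dots,y_r$
of $L^0(G,b)$. It has the following two properties.

\smallskip\noindent (a)
No non-empty sum of distinct $y_i$ lies in $2\Z\Irr(G,b)$. Indeed, half
of such a sum would belong to $L^0(G,b)$.

\smallskip\noindent (b)
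Some sum of distinct $y_i$ contains every element of $\Irr(G,b)$ with
odd multiplicity. This is Corollary \ref{odd}, read modulo $2$.

\smallskip
Call the elements of $\pm\Irr(G,b)$ \emph{signed characters}. It
suffices to find pairwise orthogonal signed characters $\alpha_\chi$,
for $\chi\in\Irr(V\rtimes F)$, such that $\chi\mapsto\alpha_\chi$ sends
our basis to the $y_i$. For then, by (b), every irreducible character of
$b$ is one of the $\pm\alpha_\chi$. There are four cases. In each, the
equality $|\Irr(V\rtimes F)|=|V|$ can be read off from the characters
listed.

\smallskip
\emph{Case 1: $F=1$.} The basis consists of the $\lambda-1$ with
$1\neq\lambda\in\Irr(V)$. The $y_i$ have norm $2$ and mutual scalar
products $1$. So any two of them share exactly one constituent, and it
has the same sign in both. There is nothing to prove if $r=1$. Otherwise
write $y_1=\alpha_1-\alpha_0$ and $y_2=\alpha_2-\alpha_0$ with
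orthogonal signed characters $\alpha_0,\alpha_1,\alpha_2$. If some $y_i$
did not involve $\alpha_0$, it would equal $\alpha_1+\alpha_2$, and
$y_1+y_2+y_i$ would contradict (a). Hence $y_i=\alpha_i-\alpha_0$ for
all $i$, and the signed characters $\alpha_i$ are pairwise orthogonal.

\smallskip
\emph{Case 2: $(|V|,|F|)=(4,3)$ or $(8,7)$.} Here $V\rtimes F$ is a
Frobenius group with exactly one non-linear irreducible character
$\chi$. The basis is the single element $\chi-\sum_{\mu\in\Irr(F)}\mu$,
of norm $|V|$. By (b) all multiplicities in $y_1$ are odd, and since
$|V|<9$ they are $\pm1$. Thus $y_1$ is a sum of $|V|$ orthogonal signed
characters, as required.

\smallskip
\emph{Case 3: $(|V|,|F|)=(8,3)$.} Here $V\rtimes F\cong C_2\times A_4$.
Let $\lambda$ be the non-trivial character of $C_2$, and write
$\Irr(A_4)=\{\mu_1,\mu_2,\mu_3,\theta\}$ with $\theta(1)=3$. We take as
basis the four elements $\lambda\eta-\eta$, for $\eta\in\Irr(A_4)$,
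together with $\xi=\theta-\mu_1-\mu_2-\mu_3$. Denote their images by
$y_\eta$ and $y$. The $y_\eta$ are orthogonal of norm $2$, so two of
them have either the same constituents or none in common, and (a)
excludes the former. The element $y$ has norm $4$ and scalar product
$\pm1$ with each $y_\eta$. It therefore involves exactly one constituent
of each $y_\eta$, and nothing else. Write
$y_\eta=\alpha_{\lambda\eta}-\alpha_\eta$, where $\alpha_\eta$ is the
signed character involved in $y$. Then
$$\gen{y,\alpha_\eta}=-\gen{y,y_\eta}=-\gen{\xi,\lambda\eta-\eta}
=\gen{\xi,\eta},$$
so $y=\alpha_\theta-\alpha_{\mu_1}-\alpha_{\mu_2}-\alpha_{\mu_3}$.

\smallskip
\emph{Case 4: $(|V|,|F|)=(8,21)$.} The group $F$ has three linear
characters $\mu_1,\mu_2,\mu_3$ and two irreducible characters
$\theta_1,\theta_2$ of degree $3$. It is transitive on the non-trivial
characters of $V$, with stabiliser $C_3$. So $V\rtimes F$ has three
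further irreducible characters $\chi_1,\chi_2,\chi_3$, whose
restrictions to $F$ are induced from the three linear characters of
$C_3$. With a suitable numbering, the basis is
$$\chi_i-\mu_i-\theta_1-\theta_2\qquad(1\leq i\leq3).$$
The $y_i$ have norm $4$ and mutual scalar products $2$. By (a), each has
four constituents, with multiplicities $\pm1$. Any two of the $y_i$
share two or four constituents, and four is excluded by (a). So they
share exactly two, with equal signs, and $|\Irr(G,b)|\geq6$. Each $y_i$,
and each $y_i+y_j$ with $i\neq j$, has only four odd multiplicities.
Hence the sum in (b) is $y_1+y_2+y_3$. A constituent of two of the $y_i$
is therefore a constituent of the third. It follows that
$y_i=\alpha_{\chi_i}-\alpha_{\mu_i}-\alpha_{\theta_1}-\alpha_{\theta_2}$
for eight pairwise orthogonal signed characters.
\end{proof}

\section{Perfect isometries} \label{isometries}

\begin{Theorem} \label{model}
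Let $b$ be a block of $\OG$ with an elementary abelian defect group $P$
of order at most $8$ and inertial quotient $E$. There is an isotypy from
the unique block of $M=P\rtimes E$ to $b$.
\end{Theorem}

We use the notation of \S\ref{background} for both $G$ and $M$. The
groups $M_Q=P\rtimes E_Q$ have one block each. We construct isometries
$$I_Q:\Z\Irr(M_Q)\longrightarrow\Z\Irr(G_Q,e_Q)$$
satisfying (\ref{equivariant}) and (\ref{compatible}) by descending
induction on $|Q|$, and check at the end that they are perfect. Fix
$Q\leq P$, and assume that $I_R$ has been constructed whenever
$|R|>|Q|$. By (\ref{compatible}) for $u=1$ and Proposition
\ref{classical}(i), we have
\begin{equation} \label{brauer}
I_R(\Z\IBr(M_R))=\Z\IBr(G_R,e_R).
\end{equation}

Put $\bar M=M_Q/Q$ and $\bar G=G_Q/Q$, and let $\bar e$ be the image of
$e_Q$ in $\CO\bar G$. This is a block with defect group $P/Q$. We
identify class functions on $\bar M$ and $\bar G$ with their inflations;
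the maps $d^u$ always refer to $M_Q$ and $G_Q$. For
$\chi\in\CF(G_Q,e_Q)$ and $z\in Q$, the image of the function
$g\mapsto\chi(zg)$ under $d^u$ is $d^{uz}\chi$. Hence
\begin{equation} \label{quotient}
\chi\in\CF(\bar G,\bar e)\iff d^{uz}\chi=d^u\chi
\ \text{ for all }u\in P,\ z\in Q.
\end{equation}
Such a function lies in $KL^0(\bar G,\bar e)$ if and only if
$d^1\chi=0$, or equivalently $d^z\chi=0$ for all $z\in Q$. The same
remarks apply to $\bar M$.

By Proposition \ref{second}(i) and (\ref{equivariant}) there is a linear
map $f:\CF(M_Q)\to\CF(G_Q,e_Q)$ such that
$$d^uf\eta=\begin{cases}I_{Q\gen u}d^u\eta&\text{if }u\in P\setminus Q,\\
0&\text{if }u\in Q.\end{cases}$$
By the preceding remarks, $f$ maps $\CF(\bar M)$ into
$KL^0(\bar G,\bar e)$, and restricts to a bijection
$KL^0(\bar M)\to KL^0(\bar G,\bar e)$. Formula (\ref{product}) gives
\begin{equation} \label{fproduct}
\gen{f\eta,f\eta_0}=\gen{\eta,\eta_0}
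\qquad(\eta\in\CF(\bar M),\ \eta_0\in KL^0(\bar M)).
\end{equation}

The next lemma is the integrality step in the method of Puig and Usami.
Our proof is a cancellation in an alternating sum, of the kind familiar
from \cite{KnRo}.

\begin{Lemma} \label{integral}
The map $f$ restricts to an isometry $L^0(\bar M)\to L^0(\bar G,\bar e)$.
\end{Lemma}

\begin{proof}
Let $\eta\in\Z\Irr(\bar M)$ and $\chi\in\Z\Irr(\bar G,\bar e)$, and
suppose that at least one of them vanishes on the $2$-regular elements.
We claim that $\gen{f\eta,\chi}\in\Z$. Put
$$t_Q=|E_Q|\,\gen{f\eta,\chi},\qquad
t_R=|E_R|\,\gen{I_R\eta_R,\chi_R}\quad(Q<R\leq P).$$
The numbers $t_R$ with $R>Q$ are integers. For $Q<S\leq P$ and $u\in S$
put
$$a(u,S)=|E_S|\,\gen{I_S\eta_{u,S},\chi_{u,S}}.$$
If $u\in Q$, then $\eta_{u,S}=d^1\eta_S$ and $\chi_{u,S}=d^1\chi_S$. One
of these is zero, because $d^1$ commutes with restriction and with
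taking block components. So $a(u,S)=0$ for $u\in Q$. Now
(\ref{product}), (\ref{compatible}) and Proposition \ref{second}(iv)
yield
$$t_R=\sum_{u\in P\setminus Q}a(u,R\gen u)$$
for $R>Q$. The same formula holds for $R=Q$, by (\ref{product}) and the
definition of $f$. Summing over all subsets $T$ of $P\setminus Q$, we
obtain
$$\sum_T(-1)^{|T|}\,t_{Q\gen T}
=\sum_{u\in P\setminus Q}\ \sum_T(-1)^{|T|}\,a(u,Q\gen{T\cup\{u\}})=0,$$
since in the inner sum the terms for $T$ and $T\cup\{u\}$ cancel
whenever $u\notin T$. On the left, the empty set contributes $t_Q$ and
every other subset contributes an integer. Thus $t_Q\in\Z$. On the other
hand, Proposition \ref{second}(ii), (iii) and (\ref{brauer}) express
$\gen{f\eta,\chi}$ as an integral combination of scalar products of
Brauer characters. It therefore lies in $\Z[\frac12]$, by Proposition
\ref{classical}(ii). As $|E_Q|$ is odd, the claim follows.

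Taking $\eta\in L^0(\bar M)$ and letting $\chi$ run over
$\Irr(\bar G,\bar e)$ shows that $f\eta\in L^0(\bar G,\bar e)$.
Conversely, let $\chi\in L^0(\bar G,\bar e)$ and write $\chi=f\eta_0$
with $\eta_0\in KL^0(\bar M)$. By (\ref{fproduct}) and the claim,
$\gen{\eta,\eta_0}=\gen{f\eta,\chi}\in\Z$ for all $\eta\in\Irr(\bar M)$.
Hence $\eta_0\in L^0(\bar M)$.
\end{proof}

\begin{Lemma} \label{step}
There is an isometry $I_Q:\Z\Irr(M_Q)\to\Z\Irr(G_Q,e_Q)$ which satisfies
{\rm(\ref{compatible})} and commutes with the action of $N_E(Q)$.
\end{Lemma}

\begin{proof}
By coprime action, $E_Q$ acts faithfully on $P/Q$, and
$\bar M=(P/Q)\rtimes E_Q$. If $Q\neq P$, then Lemma \ref{integral} and
Proposition \ref{extend} provide an isometry
$$\bar I:\Z\Irr(\bar M)\longrightarrow\Z\Irr(\bar G,\bar e)$$
which agrees with $f$ on $L^0(\bar M)$. Such an isometry also exists if
$Q=P$, for then $\bar M$ is trivial and $\bar e$ has defect zero. The
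maps
$$d^1:\CF(\bar M)\to\CF_{2'}(M_Q),\qquad
d^1:\CF(\bar G,\bar e)\to\CF_{2'}(G_Q,e_Q)$$
are surjective, with kernels $KL^0(\bar M)$ and $KL^0(\bar G,\bar e)$.
So there is a linear bijection
$\gamma:\CF_{2'}(M_Q)\to\CF_{2'}(G_Q,e_Q)$ with
$\gamma d^1\eta=d^1\bar I\eta$ for $\eta\in\CF(\bar M)$. Using
Proposition \ref{second}(i), define a linear bijection
$I_Q:\CF(M_Q)\to\CF(G_Q,e_Q)$ by
\begin{equation} \label{definition}
d^uI_Q\eta=\begin{cases}I_{Q\gen u}d^u\eta&\text{if }u\in P\setminus Q,\\
\gamma d^u\eta&\text{if }u\in Q.\end{cases}
\end{equation}
If $\eta\in\CF_{2'}(M_Q)$, then $d^u\eta=0$ for all $u\neq1$, and so
$I_Q\eta=\gamma\eta$. Thus $I_Q$ satisfies (\ref{compatible}).

We show that $I_Q$ extends $\bar I$. Let $\eta\in\CF(\bar M)$. By
(\ref{quotient}) we have $I_Q\eta\in\CF(\bar G,\bar e)$, and by the
choice of $\gamma$ the difference $I_Q\eta-\bar I\eta$ lies in
$KL^0(\bar G,\bar e)$. For $\eta_0\in L^0(\bar M)$, formulae
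(\ref{product}) and (\ref{fproduct}) give
$$\gen{I_Q\eta,f\eta_0}=\gen{f\eta,f\eta_0}=\gen{\eta,\eta_0}
=\gen{\bar I\eta,f\eta_0}.$$
So the difference is also orthogonal to $KL^0(\bar G,\bar e)$. The
scalar product is non-degenerate on that space, being positive definite
on $L^0(\bar G,\bar e)$. Hence $I_Q\eta=\bar I\eta$.

We have $P=C_P(E_Q)\times[P,E_Q]$ and $Q\leq C_P(E_Q)$. Therefore every
linear character of $Q$ extends to an $E_Q$-invariant linear character
$\lambda$ of $P$, which we regard as a character of $M_Q$ trivial on
$E_Q$. As $Q$ is central in $M_Q$, every irreducible character of $M_Q$
has the form $\lambda\eta$, for such a $\lambda$ and some
$\eta\in\Irr(\bar M)$. Since $d^u(\lambda\eta)=\lambda(u)d^u\eta$, it
follows from (\ref{definition}) that
$$I_Q(\lambda\eta)=\lambda*I_Q\eta=\lambda*\bar I\eta.$$
By Proposition \ref{star} this is a generalised character of norm $1$.
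The linear bijection $I_Q$ thus sends irreducible characters to
irreducible characters up to sign. Consequently it restricts to an
isometry $\Z\Irr(M_Q)\to\Z\Irr(G_Q,e_Q)$.

Finally, let $x\in N_E(Q)$. By (\ref{definition}), and by
(\ref{equivariant}) for the larger subgroups, $I_Q$ commutes with $x$
provided that $\gamma$ does. We check that $x$ acts trivially on the
source and target of $\gamma$. If $E_Q=1$, then $M_Q=P$, so both spaces
have dimension $1$. Each is spanned by the unique irreducible Brauer
character of its block, which is fixed by $x$. If $E_Q\neq1$, then
$|[P,E_Q]|\geq4$ and so $|Q|\leq2$. In that case $x$ centralises $Q$,
and acts through inner automorphisms of $M_Q$ and $G_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Apply Lemma \ref{step} to one subgroup $Q$ in each $E$-orbit of
subgroups of the order under consideration. Define the isometries for
the other members of the orbit by (\ref{equivariant}). This is
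unambiguous because $I_Q$ commutes with $N_E(Q)$, and (\ref{compatible})
is preserved by conjugation. The induction is complete.

Now (\ref{brauer}) holds for all $R\leq P$. So $I_R$ maps
$\CF_{2'}(M_R)$ onto $\CF_{2'}(G_R,e_R)$, and by Proposition
\ref{classical}(iii) it matches the $\CO$-valued functions in these two
spaces. By (\ref{compatible}) and Proposition \ref{second}(i), a
function $\eta\in\CF(M_Q)$ is then $\CO$-valued if and only if $I_Q\eta$
is. Proposition \ref{perfect} shows that every $I_Q$ is perfect.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{proofsection}

\begin{proof}[Proof of Theorem \ref{main}]
Put $H=N_G(P)$. The pair $(P,e_P)$ is also a maximal $(H,c)$-Brauer
pair, and $N_H(P,e_P)=N_G(P,e_P)$. Hence $b$ and $c$ have the same
inertial quotient $E\leq\Aut(P)$. Theorem \ref{model} gives isotypies
from the block of $P\rtimes E$ to $b$ and to $c$. Composing the first
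with the inverse of the second gives an isotypy from $c$ to $b$. The
isometries attached to the trivial subgroup show that
$$|\Irr(G,b)|=|\Irr(H,c)|=|\Irr(P\rtimes E)|=8,$$
the last equality being part of Proposition \ref{extend}. By
(\ref{brauer}) they also show that $\ell(b)=\ell(c)=|\Irr(E)|$. Since
$P$ is abelian, this is Alperin's weight conjecture for $b$.
\end{proof}

\begin{Remark}
The bound on $|P|$ is used only in Proposition \ref{extend} and in the
last paragraph of the proof of Lemma \ref{step}. Parity alone does not
settle the next case. For $|P|=16$ and $|E|=15$ the group
$L^0(P\rtimes E)$ is generated by an element of norm $16$, and $16$ is a
sum of eight odd squares as well as of sixteen.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Alperin}
J.~L. Alperin, \emph{Weights for finite groups}, Proc. Sympos. Pure
Math. \textbf{47} (1987), 369--379.

\bibitem{AlBr}
J.~L. Alperin and M. Brou\'e, \emph{Local methods in block theory},
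Ann. of Math. \textbf{110} (1979), 143--157.

\bibitem{BHHKM}
T. Breuer, L. H\'ethelyi, E. Horv\'ath, B. K\"ulshammer and J. Murray,
\emph{Cartan invariants and central ideals of group algebras},
J. Algebra \textbf{296} (2006), 177--195.

\bibitem{Broue}
M. Brou\'e, \emph{Isom\'etries parfaites, types de blocs, cat\'egories
d\'eriv\'ees}, Ast\'erisque \textbf{181--182} (1990), 61--92.

\bibitem{BrPu}
M. Brou\'e and L. Puig, \emph{Characters and local structure in
$G$-algebras}, J. Algebra \textbf{63} (1980), 306--317.

\bibitem{Eaton}
C.~W. Eaton, \emph{Morita equivalence classes of $2$-blocks of defect
three}, Proc. Amer. Math. Soc. \textbf{144} (2016), 1961--1970.

\bibitem{HHKM}
L. H\'ethelyi, E. Horv\'ath, B. K\"ulshammer and J. Murray,
\emph{Central ideals and Cartan invariants of symmetric algebras},
J. Algebra \textbf{293} (2005), 243--260.

\bibitem{KKL}
R. Kessar, S. Koshitani and M. Linckelmann, \emph{Conjectures of Alperin
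and Brou\'e for $2$-blocks with elementary abelian defect groups of
order $8$}, J. Reine Angew. Math. \textbf{671} (2012), 85--130;
arXiv:1012.3553.

\bibitem{KeMa}
R. Kessar and G. Malle, \emph{Quasi-isolated blocks and Brauer's height
zero conjecture}, Ann. of Math. \textbf{178} (2013), 321--384.

\bibitem{KnRo}
R. Kn\"orr and G.~R. Robinson, \emph{Some remarks on a conjecture of
Alperin}, J. London Math. Soc. \textbf{39} (1989), 48--60.

\bibitem{Landrock}
P. Landrock, \emph{On the number of irreducible characters in a
$2$-block}, J. Algebra \textbf{68} (1981), 426--442.

\bibitem{Linckelmann}
M. Linckelmann, \emph{The block theory of finite group algebras I, II},
London Math. Soc. Student Texts \textbf{91}, \textbf{92}, Cambridge
Univ. Press, 2018.

\bibitem{Navarro}
G. Navarro, \emph{Characters and blocks of finite groups}, London Math.
Soc. Lecture Note Ser. \textbf{250}, Cambridge Univ. Press, 1998.

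\bibitem{OpenAI}
OpenAI, \emph{The blockwise Alperin weight conjecture}, preprint,
September 2026, \texttt{github.com/openai/math}.

\bibitem{Otokita}
Y. Otokita, \emph{On $2$-blocks with $k(B)-l(B)=1$}, Arch. Math. (Basel)
\textbf{106} (2016), 225--228.

\bibitem{PuUs}
L. Puig and Y. Usami, \emph{Perfect isometries for blocks with abelian
defect groups and Klein four inertial quotients}, J. Algebra
\textbf{160} (1993), 192--225.

\bibitem{Rouquier}
R. Rouquier, \emph{Block theory via stable and Rickard equivalences},
in: Modular representation theory of finite groups, de Gruyter, Berlin,
2001, 101--146.

\bibitem{Usami}
Y. Usami, \emph{On $p$-blocks with abelian defect groups and inertial
index $2$ or $3$, I}, J. Algebra \textbf{119} (1988), 123--146.

\end{thebibliography}

\end{document}
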